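\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Additive orthogonality preservers on complex spaces]
{Additive preservers of Birkhoff--James orthogonality on complex normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

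\begin{document}
\begin{abstract}
Let $X$ and $Y$ be complex normed spaces with $\dim X\ge2$.
We prove that an additive map from $X$ to $Y$ which preserves
Birkhoff--James orthogonality in one direction is a scalar multiple of a
real-linear isometry, and that it is linear or conjugate linear if its
range is dense. This settles the complex case of a theorem of W\'ojcik.
We also obtain dimension-free estimates of optimal order for additive
maps that preserve orthogonality approximately, and we determine all
surjections, additive or not, that preserve right angles.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

For vectors $x,y$ of a normed space, we write $x\perp y$ when
$\|x\|\le\|x+\lambda y\|$ for all scalars $\lambda$. This relation,
Birkhoff--James orthogonality, is rigid under linear maps: a linear map
which preserves it is a multiple of an isometry. The real case is a theorem
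of Koldobsky~\cite{K1993}, and Blanco and Turn\v{s}ek~\cite{BT2006}
treated both scalar fields. See \cite[Section~1]{KS2026} for an earlier
contribution of Oman.

W\'ojcik~\cite{W2019} showed that, on real spaces of dimension at least
two, linearity can be weakened to additivity. The corresponding problem
for complex spaces was taken up by Li, Liu, and
Peralta~\cite{LLP2025a,LLP2025b}, who solved it for inner product spaces.
For a complex normed space admitting a conjugation, they proved that
additive preservers are real linear, and that they are continuous if
they are also surjective and preserve orthogonality in both directions
\cite[Proposition~2.2]{LLP2025a}. Kuzma and
Stefanovi\'c~\cite[Section~1]{KS2026} give a recent account of these
partial results.

The complex problem does not reduce to the real one. At a smooth point
$x$, the vectors $y$ with $x\perp y$ form a subspace of real codimension
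two, so the hypothesis says nothing about the tangent direction $ix$.
A real plane in $X$ need not contain any orthogonal pair of nonzero
vectors.

Our first result solves the problem for all complex normed spaces.
Completeness, smoothness, and the existence of a conjugation are not
required.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be complex normed spaces with $\dim X\ge2$, and let
$\Phi:X\to Y$ be a nonzero additive map such that
\begin{equation}\label{eq:preservation}
 x\perp y\quad\Longrightarrow\quad\Phi(x)\perp\Phi(y)\qquad(x,y\in X).
\end{equation}
Then $\Phi$ is real linear, and there is $\kappa>0$ such that
\begin{equation}\label{eq:similarity}
 \|\Phi(x)\|=\kappa\|x\|\qquad(x\in X).
\end{equation}
If $\Phi(X)$ is dense in $Y$, then $\Phi$ is complex linear or conjugate
linear.
\end{theorem}

Conversely, multiples of linear or conjugate-linear isometries
satisfy~\eqref{eq:preservation}. When $\dim Y\le\dim X<\infty$, the first
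assertion makes $\Phi$ surjective, so no assumption on the range is needed.

The first assertion is the case $\varepsilon=0$ of a stability theorem.

\begin{theorem}\label{thm:stability}
Let $X$ be a complex normed space with $\dim X\ge2$, let $Y$ be a real or
complex normed space, and let $\Phi:X\to Y$ be additive.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $0\le\varepsilon<1$ and
\begin{equation}\label{eq:dragomir}
 x\perp y\quad\Longrightarrow\quad
 \|\Phi(x)+\Phi(y)\|\ge(1-\varepsilon)\|\Phi(x)\|.
\end{equation}
Then $\Phi$ is bounded and real linear, and
$\|\Phi(x)\|\ge c(\varepsilon)\|\Phi\|\,\|x\|$ for all $x\in X$.
Here $c(\varepsilon)$ is positive, depends only on $\varepsilon$, and
satisfies $c(\varepsilon)\ge1-20\sqrt\varepsilon$.
\item[\textup{(ii)}] Suppose that $0\le\delta<1$ and
\begin{equation}\label{eq:chmielinski}
 x\perp y\quad\Longrightarrow\quad
 \|\Phi(x)+\Phi(y)\|\ge\|\Phi(x)\|-\delta\|\Phi(y)\|.
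\end{equation}
Then $\Phi$ is bounded and real linear, and
$\|\Phi(x)\|\ge(1-15\delta)\|\Phi\|\,\|x\|$ for all $x\in X$.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:dragomir} holds when the images of orthogonal pairs
are approximately orthogonal in the sense of Dragomir~\cite{D1991}.
Condition~\eqref{eq:chmielinski} holds when these images $u,v$ satisfy
the inequality of Chmieli\'nski~\cite{C2005},
\[
 \|u+\lambda v\|^2\ge\|u\|^2-2\delta\|u\|\,\|\lambda v\|
 \qquad\text{for all scalars }\lambda,
\]
because the convex function $t\mapsto\|u+tv\|$ then has right derivative
at least $-\delta\|v\|$ at zero. For linear maps and this second notion,
Moj\v{s}kerc and Turn\v{s}ek~\cite{MT2010} proved the estimate in~(ii)
with the factor $1-16\delta$. The orders $\sqrt\varepsilon$ and $\delta$
are optimal (Example~\ref{ex:order}).

Our third result dispenses with additivity. In its place we ask that
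right angles be preserved at every vertex.

\begin{theorem}\label{thm:nonadditive}
Let $X$ and $Y\ne\{0\}$ be complex normed spaces with $\dim X\ge2$, and
let $f:X\to Y$ be a surjection. Then
\begin{equation}\label{eq:right-angles}
 (a-b)\perp(c-b)\quad\Longrightarrow\quad
 \bigl(f(a)-f(b)\bigr)\perp\bigl(f(c)-f(b)\bigr)\qquad(a,b,c\in X)
\end{equation}
if and only if there are $\kappa>0$ and a surjective linear or
conjugate-linear isometry $U:X\to Y$ such that $f(x)=f(0)+\kappa Ux$ for
all $x\in X$.
\end{theorem}

All three theorems rest on a geometric fact, proved in
Sections~\ref{sec:projections} and~\ref{sec:chains}. From any vector one
can reach any shorter vector by finitely many steps of the form
$x+y\mapsto x$ with $x\perp y$. The number of steps depends only on the
ratio of the norms. We first project successively onto many closely spaced
complex lines, which changes the norm very little. We then vary the
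lines in a loop along which the phase of the result winds once around
the origin. Since the complex projective line is simply connected, every
point inside the resulting curve is attained exactly.

Preservation implies that $x\mapsto\|\Phi(x)\|$ does not increase under
these steps, and this gives Theorem~\ref{thm:stability}
(Section~\ref{sec:stability}). Functions with this monotonicity property
were studied on real spaces by Gudder and Strawther~\cite{GS1975}.
Tian and Xu~\cite[Proposition~5.1]{TX2026} iterate an inequality of the
same kind for additive preservers associated with the numerical radius.
In Hilbert space, the small loss under many nearly parallel projections
is the familiar Zeno effect, and the accumulated phase is that of
Pancharatnam; see~\cite{B1987}.

For maps with dense range (Section~\ref{sec:dense}), we compare the two
complex structures by a standard argument from the theory of
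multipliers~\cite[Chapter~3]{B1979}. This splits the completion of $X$
into a linear and a conjugate-linear part, and orthogonality at a
nonsmooth point shows that one part vanishes. In
Section~\ref{sec:nonadditive}, we reduce Theorem~\ref{thm:nonadditive}
to Theorem~\ref{thm:main} by means of a theorem of Vogt~\cite{V1973}.

\section{Support functionals and rank-one projections}\label{sec:projections}

We write $\T$ for the unit circle in $\C$. A support functional at a
nonzero vector $p$ of a complex normed space is a complex-linear
functional $F$ with $\|F\|=1$ and $F(p)=\|p\|$. By the Hahn--Banach
theorem (see~\cite{J1947}),
\begin{equation}\label{eq:james}
 p\perp y\quad\Longleftrightarrow\quad
 F(y)=0\text{ for some support functional $F$ at $p$}.
\end{equation}
The vector $p$ is smooth if it has only one support functional, denoted
by $F_p$. In that case $\re F_p$ is the only real-linear functional of
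norm at most one that takes the value $\|p\|$ at $p$. In finite dimension
the smooth vectors are dense. Orthogonality is unaffected when either
vector is multiplied by a nonzero scalar.

A \emph{chain} with $N$ steps from $x_0$ to $x_N$ is a sequence
$x_0,\ldots,x_N$ such that
\begin{equation}\label{eq:chain}
 x_k\perp(x_{k-1}-x_k)\qquad(1\le k\le N).
\end{equation}
Its \emph{length} is $\sum_{k=1}^N\|x_{k-1}-x_k\|$. The norms do not
increase along a chain. Chains may be concatenated and multiplied by
complex scalars.

For the rest of this section, $X$ is a two-dimensional complex normed
space in which every nonzero vector is smooth. By compactness and
uniqueness, $p\mapsto F_p$ is continuous on $X\setminus\{0\}$. Put
\[
 P_px=\frac{F_p(x)}{\|p\|}\,p\qquad(x\in X).
\]
This is a projection of norm one onto $\C p$. Since
$F_{cp}=(|c|/c)F_p$ for $c\ne0$, it depends only on the line
$\ell=\C p$, and we also denote it by $P_\ell$. Thus
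$\ell\mapsto P_\ell$ is continuous on the projective line $\PP(X)$,
which is homeomorphic to the two-sphere. By~\eqref{eq:james},
\[
 P_\ell x\perp(x-P_\ell x)\qquad(x\in X),
\]
so successive applications of such projections produce a chain.

\begin{lemma}\label{lem:transport}
There is an absolute constant $n_0>20$ with the following property.
Let $z,v\in X$ be unit vectors such that $\dist(v,\C z)\ge1/2$ or
$\dist(z,\C v)\ge1/2$, and let $n>20$ be an integer.
\begin{enumerate}
\item[\textup{(a)}] If $\lambda\in\C$ and $|\lambda|\le1-20/n$, there is
a chain with $n$ steps from $z$ to $\lambda v$.
\item[\textup{(b)}] If $n\ge n_0$, then for some real $r\in[1-20/n,1]$
there is a chain with $n$ steps from $z$ to $rv$ of length at most $15/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m_0(t)=\max\{t/2,|1-2t|\}$ for $0\le t\le1$. Let $m(t)=m_0(t)$ if
$\dist(v,\C z)\ge1/2$, and let $m(t)=m_0(1-t)$ otherwise. The hypothesis
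and the triangle inequality give
\begin{equation}\label{eq:segment}
 \|(1-t)z+t\omega v\|\ge m(t)\ge\tfrac15
 \qquad(0\le t\le1,\ \omega\in\T).
\end{equation}
For $\omega\in\T$ and $0\le k\le n$, set
\[
 t_k=\frac kn,\qquad p_k=(1-t_k)z+t_k\omega v,\qquad
 d=\frac{\omega v-z}{n},\qquad F_k=F_{p_k}.
\]
Then $p_k-p_{k-1}=d$ and $\|d\|\le2/n$. Define a chain, depending on
$\omega$, by $x_0=z$ and $x_k=P_{p_k}x_{k-1}$. By induction,
\begin{equation}\label{eq:factors}
 x_k=a_1\cdots a_k\,p_k,\qquad
 a_k=\frac{F_k(p_{k-1})}{\|p_k\|}=1-\frac{F_k(d)}{\|p_k\|}.
\end{equation}
Each $a_k$ is continuous in $\omega$, and $|a_k-1|\le10/n<1/2$.

\smallskip
\noindent\textbf{Step 1: the loss of norm.}
Put $\beta_k=\|p_{k-1}\|-\re F_k(p_{k-1})\ge0$. We have
\[
 \re(F_k-F_{k-1})(d)
 =\beta_k+\bigl(\|p_k\|-\re F_{k-1}(p_k)\bigr)\ge\beta_k.
\]
The left sides telescope, so
\[
 \sum_{k=1}^n\beta_k\le\re(F_n-F_0)(d)\le\frac4n.
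\]
By~\eqref{eq:segment} and~\eqref{eq:factors},
\[
 \frac{\|x_k\|}{\|x_{k-1}\|}
 =\frac{|F_k(p_{k-1})|}{\|p_{k-1}\|}\ge1-5\beta_k>0.
\]
Multiplying these inequalities, we obtain
\begin{equation}\label{eq:loss}
 1-\frac{20}n\le\|x_n\|\le1\qquad(\omega\in\T).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the winding number.}
Define a continuous function $H:\PP(X)^{n-1}\to\C$ by
\[
 P_vP_{\ell_{n-1}}\cdots P_{\ell_1}z=H(\ell_1,\ldots,\ell_{n-1})\,v.
\]
For every value $\lambda$ of $H$, there is a chain with $n$ steps from
$z$ to $\lambda v$. Consider the loop
\[
 \gamma:\T\longrightarrow\PP(X)^{n-1},\qquad
 \gamma(\omega)=(\C p_1,\ldots,\C p_{n-1}).
\]
Since $p_n=\omega v$, formula~\eqref{eq:factors} gives
\[
 H(\gamma(\omega))=\omega\,a_1(\omega)\cdots a_n(\omega).
\]
Each $a_k$ takes its values in the open right half-plane. Hence
$H\circ\gamma$ has winding number one about zero. By~\eqref{eq:loss},
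this curve avoids the open disc $\Delta$ of radius $1-20/n$ centered at
zero. It therefore has winding number one about every point of $\Delta$.

Suppose that $H$ omitted some $\lambda\in\Delta$. The space
$\PP(X)^{n-1}$ is a product of two-spheres, so $\gamma$ is homotopic to
a constant. Composing the homotopy with $H$ would contract
$H\circ\gamma$ in $\C\setminus\{\lambda\}$, which is impossible. The
range of $H$ is compact, so it contains $\overline\Delta$. This
proves~(a).

\smallskip
\noindent\textbf{Step 3: the length.}
A closed curve with nonzero winding number about zero meets the positive
real axis. We may thus fix $\omega$ for which $x_n=rv$ with $r>0$, and
\eqref{eq:loss} gives $1-20/n\le r\le1$.

Put $Q_k=I-P_{p_k}$, so that $\|Q_k\|\le2$ and $Q_kp_k=0$. Applying $Q_k$
to the identities
\[
 p_k=z+t_knd,\qquad p_k=\omega v-(1-t_k)nd,
\]
we find that $n\max\{t_k,1-t_k\}\|Q_kd\|\le2$. Also,
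\[
 x_{k-1}-x_k=Q_kx_{k-1}=-a_1\cdots a_{k-1}\,Q_kd,
\]
and $|a_1\cdots a_{k-1}|=\|x_{k-1}\|/\|p_{k-1}\|\le1/m(t_{k-1})$.
The length of the chain is therefore at most
\[
 \frac1n\sum_{k=1}^n\frac{2}{\max\{t_k,1-t_k\}\,m(t_{k-1})}.
\]
For each of the two choices of $m$, this sum depends only on $n$ and
converges to
\[
 \int_0^1\frac{2\,dt}{\max\{t,1-t\}\,m_0(t)}
 =2\log3+4\log\tfrac32+2+2\log2<7.21.
\]
The four terms come from dividing $[0,1]$ at $2/5$, $1/2$, and $2/3$.
This proves~(b).
\end{proof}

\section{Orthogonal chains}\label{sec:chains}

We now remove the assumptions on the space and on the position of the
endpoints.

\begin{proposition}\label{prop:chains}
Let $X$ be a complex normed space with $\dim X\ge2$, and let $z,w\in X$
be unit vectors. For an integer $n>20$, put $\rho_n=(1-20/n)^2$.
\begin{enumerate}
\item[\textup{(a)}] If $\lambda\in\C$ and $|\lambda|\le\rho_n$, there is
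a chain with $2n$ steps from $z$ to $\lambda w$.
\item[\textup{(b)}] If $n\ge n_0$, then for some real $r\in[\rho_n,1]$
there is a chain with $2n$ steps from $z$ to $rw$ of length at most $15$.
\end{enumerate}
In particular, there is a chain from $x$ to $y$ whenever $\|y\|<\|x\|$.
\end{proposition}
\begin{proof}
Passing to a subspace containing $z$ and $w$, we may assume that
$\dim X=2$.

Suppose first that the norm is smooth. Choose functionals $\varphi,\psi$
of norm one with $\varphi(z)=\psi(w)=0$, and unit vectors $a,b$ with
$\varphi(a)=\psi(b)=1$. Two closed semicircles always intersect, so there
is $\omega\in\T$ such that
\[
 \re\bigl(\omega\varphi(b)\bigr)\ge0,\qquad
 \re\bigl(\overline\omega\psi(a)\bigr)\ge0.
\]
Then $|\varphi(a+\omega b)|\ge1$ and $|\psi(a+\omega b)|\ge1$. The unit
vector $v=(a+\omega b)/\|a+\omega b\|$ therefore satisfies
\[
 \dist(v,\C z)\ge\tfrac12,\qquad\dist(v,\C w)\ge\tfrac12.
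\]
Thus Lemma~\ref{lem:transport} applies to the pairs $(z,v)$ and $(v,w)$.

For~(a), write $\lambda=\mu^2$. Take a chain from $z$ to $\mu v$, and
follow it by $\mu$ times a chain from $v$ to $\mu w$. For~(b), take the
chains from $z$ to $r_1v$ and from $v$ to $r_2w$ given by
Lemma~\ref{lem:transport}(b), and multiply the second by $r_1\le1$.
Their concatenation ends at $r_1r_2w$ and has length at most $15$.

For a general norm, choose smooth complex norms $\|\cdot\|_j$ on $X$
with $\|x\|_j/\|x\|\to1$ uniformly in $x\ne0$. One may use norms of the
form $(\sum_s|\varphi_s(x)|^p)^{1/p}$, where the $\varphi_s$ form a fine
finite net in the dual unit sphere and $p$ is large. Apply the smooth
case to $z/\|z\|_j$ and $w/\|w\|_j$. The resulting chains
$x_0^{(j)},\ldots,x_{2n}^{(j)}$ are uniformly bounded, so along a
subsequence each $x_k^{(j)}$ converges to a vector $x_k$. In~(b), we may
assume that the numbers $r$ converge as well. For each $\mu\in\C$, the
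inequality
\[
 \bigl\|x_k^{(j)}+\mu\bigl(x_{k-1}^{(j)}-x_k^{(j)}\bigr)\bigr\|_j
 \ge\bigl\|x_k^{(j)}\bigr\|_j
\]
passes to the limit, and so does the bound on the length. Hence
$x_0,\ldots,x_{2n}$ is the required chain.

The last assertion follows from~(a) by scaling, since $\rho_n\to1$.
\end{proof}

\section{Automatic continuity and stability}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $q(x)=\|\Phi(x)\|$.

\smallskip
\noindent\emph{Part \textup{(i)}.}
By additivity and~\eqref{eq:dragomir}, every chain satisfies
$q(x_{k-1})\ge(1-\varepsilon)q(x_k)$. Proposition~\ref{prop:chains}(a)
therefore gives
\begin{equation}\label{eq:comparison}
 (1-\varepsilon)^{2n}q(y)\le q(z)
 \qquad(n>20,\ \|z\|=1,\ \|y\|\le\rho_n).
\end{equation}
Fixing $n$ and $z$, we see that $\Phi$ is bounded on a ball about zero.
An additive map is homogeneous over the rationals, so $\Phi$ is
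continuous, and consequently real linear. Taking the supremum over $y$
in~\eqref{eq:comparison} now yields $q(z)\ge c(\varepsilon)\|\Phi\|$ for
all unit vectors $z$, where
\[
 c(\varepsilon)=\sup_{n>20}\,(1-\varepsilon)^{2n}\rho_n>0.
\]

Clearly $c(0)=1$, and the bound $c(\varepsilon)\ge1-20\sqrt\varepsilon$
is trivial for $\varepsilon\ge1/400$. If $0<\varepsilon<1/400$, take
$n=\lceil\sqrt{20/\varepsilon}\,\rceil>20$. Then
\[
 c(\varepsilon)\ge1-2n\varepsilon-\frac{40}n
 \ge1-4\sqrt{20\varepsilon}-2\varepsilon\ge1-20\sqrt\varepsilon.
\]

\smallskip
\noindent\emph{Part \textup{(ii)}.}
Since $q(y)\le q(x)+q(x+y)$, condition~\eqref{eq:chmielinski} implies
\[
 q(x+y)\ge\frac{1-\delta}{1+\delta}\,q(x)\qquad(x\perp y).
\]
By~(i), $\Phi$ is bounded and real linear. Let $z,w$ be unit vectors and
$n\ge n_0$. Along the chain of Proposition~\ref{prop:chains}(b), we have
\[
 q(x_k)\le q(x_{k-1})+\delta\|\Phi\|\,\|x_{k-1}-x_k\|.
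\]
Summation gives $\rho_nq(w)\le q(rw)\le q(z)+15\delta\|\Phi\|$.
Letting $n\to\infty$ and taking the supremum over $w$, we obtain
$q(z)\ge(1-15\delta)\|\Phi\|$.
\end{proof}

\section{The dense-range case of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}
\label{sec:dense}

The following inequality compares multiplication by $i$ in the two
spaces.

\begin{lemma}\label{lem:structures}
Let $\Phi:X\to Y$ be a real-linear isometry between complex normed spaces
that satisfies~\eqref{eq:preservation}. Then
\begin{equation}\label{eq:structures}
 \|v+z\|\le\max\{\|v+iy\|,\|v-iy\|\}+\|\Phi(z)-i\Phi(y)\|
 \qquad(v,y,z\in X).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $v+z\ne0$. Put $\eta=\|\Phi(z)-i\Phi(y)\|$, and let
$W$ be the complex span of $v,y,z$. Let $x$ be a unit vector that is
smooth in $W$, with support functional $F\in W^*$. Write
$F(y)=\alpha+i\beta$ with $\alpha,\beta\in\R$.

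We have $x\perp(y-F(y)x)$. By~\eqref{eq:preservation}
and~\eqref{eq:james}, there is $G\in Y^*$ of norm one such that
\[
 G(\Phi(x))=1,\qquad G(\Phi(y))=\alpha+\beta\,G(\Phi(ix)).
\]
The second identity gives
\[
 |\re G(i\Phi(y))|=|\im G(\Phi(y))|\le|\beta|=|\re F(iy)|.
\]
The real-linear functional $\re G\circ\Phi$ has norm at most one and
equals one at $x$, so it agrees with $\re F$ on $W$. Consequently
\[
 \re F(z)=\re G(\Phi(z))\le|\re F(iy)|+\eta,
\]
and hence
\[
 \re F(v+z)\le\max\{\|v+iy\|,\|v-iy\|\}+\eta.
\]
Let $x$ tend to $(v+z)/\|v+z\|$ through smooth unit vectors of $W$.
The left side then tends to $\|v+z\|$.
\end{proof}

The next lemma is a special case of the description of $M$-bounded
operators as multipliers; see \cite[Chapter~3]{B1979}. We include the
short proof.

\begin{lemma}\label{lem:multiplier}
Let $T$ be a surjective linear isometry of a nonzero real Banach space
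$Z$ such that
\begin{equation}\label{eq:M-bounded}
 \|v+Tu\|\le\max\{\|v+u\|,\|v-u\|\}\qquad(u,v\in Z).
\end{equation}
Then $T^2=I$. Moreover, $\|x\|=\max\{\|x_+\|,\|x_-\|\}$ for every
$x\in Z$, where $x_\pm=(x\pm Tx)/2$.
\end{lemma}
\begin{proof}
Let $g$ be an extreme point of the unit ball of $Z^*$, and put
$g_\pm=(g\pm g\circ T)/2$. For $a,b$ in the unit ball of $Z$, apply
\eqref{eq:M-bounded} with $v=(a+b)/2$ and $u=(a-b)/2$. This gives
\[
 g_+(a)+g_-(b)=g(v+Tu)\le1.
\]
Since $g=g_++g_-$ has norm one, it follows that $\|g_+\|+\|g_-\|=1$.
By extremality, both $g_+$ and $g_-$ are multiples of $g$, and so is
$g\circ T$. As $\|g\circ T\|=1$, we conclude that $g\circ T=\pm g$.

The extreme functionals determine the norm of $Z$, by the Krein--Milman
theorem. They all satisfy $g\circ T^2=g$, so $T^2=I$. For each of them,
one of the numbers $g(x_+)$ and $g(x_-)$ is zero and the other is $g(x)$.
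Taking suprema of the absolute values gives the formula for $\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\eqref{eq:preservation} implies~\eqref{eq:dragomir} with
$\varepsilon=0$. By Theorem~\ref{thm:stability}, $\Phi$ is real linear
and satisfies~\eqref{eq:similarity} with $\kappa=\|\Phi\|>0$.

Suppose that $\Phi(X)$ is dense. After dividing by $\kappa$, we may
extend $\Phi$ to a surjective real-linear isometry
$\widehat\Phi:\widehat X\to\widehat Y$ between the completions. We shall
use~\eqref{eq:preservation} only for vectors of $X$. Define surjective
real-linear isometries $J$ and $T$ of $\widehat X$ by
\[
 Jy=\widehat\Phi^{-1}\bigl(i\widehat\Phi(y)\bigr),\qquad T(iy)=Jy.
\]
For $v,y\in X$, let $z\in X$ tend to $Jy$ in~\eqref{eq:structures}.
We obtain
\[
 \|v+T(iy)\|\le\max\{\|v+iy\|,\|v-iy\|\},
\]
and this extends to $v,y\in\widehat X$ by continuity.
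Lemma~\ref{lem:multiplier} gives $T^2=I$ and
\[
 \widehat X=X_+\oplus X_-,\qquad X_\pm=\ker(T\mp I),\qquad
 \|x\|=\max\{\|x_+\|,\|x_-\|\}.
\]
The identity $J^2=-I$ reads $T(iT(iy))=-y$. Applying $T$ and multiplying
by $-i$, we get $T(iy)=iTy$. Thus $X_+$ and $X_-$ are complex subspaces,
and $J$ is multiplication by $i$ on $X_+$ and by $-i$ on $X_-$. It
remains to show that one of these subspaces is zero.

Suppose that neither is. The unit sphere of $X$ is connected and dense in
that of $\widehat X$. The continuous function
$x\mapsto\|x_+\|-\|x_-\|$ takes both signs on it, so there is $x\in X$
with $\|x\|=\|x_+\|=\|x_-\|=1$. Choose complex-linear functionals $F_\pm$
of norm one on $\widehat X$ such that $F_\pm(x_\pm)=1$ and $F_\pm$
vanishes on $X_\mp$. The vector $y_0=ix_+-ix_-$ satisfies
\[
 F_+(y_0)=i,\qquad F_-(y_0)=-i,\qquad Jy_0=-x.
\]
Then $F=(F_++F_-)/2$ is a support functional at $x$ with $F(y_0)=0$.
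Take $u_j\in X$ converging to $y_0$, and put $y_j=u_j-F(u_j)x\in X$.
We have $x\perp y_j$ and $y_j\to y_0$. Now~\eqref{eq:preservation} gives
\[
 1\le\|\Phi(x)+i\Phi(y_j)\|=\|x+Jy_j\|\longrightarrow0,
\]
a contradiction. Hence $\Phi$ is complex linear or conjugate linear.
\end{proof}

\section{The nonadditive case}\label{sec:nonadditive}

We use the following theorem of Vogt~\cite{V1973}. Let $f$ be a
continuous surjection from a real normed space of dimension at least two
onto a nonzero real normed space, with $f(0)=0$. If $\|f(a)-f(b)\|$
depends only on $\|a-b\|$, then $f$ is linear.

\begin{proof}[Proof of Theorem~\ref{thm:nonadditive}]
Maps of the stated form clearly satisfy~\eqref{eq:right-angles}.
Conversely, assume \eqref{eq:right-angles}, and put
$D(a,b)=\|f(a)-f(b)\|$.

\smallskip
\noindent\textbf{Step 1: segments with a common endpoint.}
Fix $a\in X$. If $x\perp y$, then~\eqref{eq:right-angles}, with $b=a+x$
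and $c=a+x+y$, gives
\[
 D(a,a+x)\le D(a,a+x+y).
\]
Thus $x\mapsto D(a,a+x)$ does not increase along chains. By the last
assertion of Proposition~\ref{prop:chains},
\begin{equation}\label{eq:pivot}
 \|a-b\|<\|a-c\|\quad\Longrightarrow\quad D(a,b)\le D(a,c).
\end{equation}

\smallskip
\noindent\textbf{Step 2: arbitrary segments.}
We claim that
\begin{equation}\label{eq:monotone}
 \|a-b\|<\|c-d\|\quad\Longrightarrow\quad D(a,b)\le D(c,d).
\end{equation}
For $b=c$ this is~\eqref{eq:pivot}, so let $b\ne c$. Put $s=\|c-d\|$,
and choose a positive integer $N$ such that $e=(c-b)/N$ has norm at most
$s$. Choose numbers
\[
 \max\{\|a-b\|,\ s/2,\ s-\|e\|\}<s_1<s_2<\cdots<s_{2N}<s.
\]
For $1\le j\le N$, we have
\[
 \bigl|s_{2j-1}-\|e\|\bigr|\le s_{2j}\le s_{2j-1}+\|e\|.
\]
Both outer numbers are values of $u\mapsto\|e-u\|$ on the connected
sphere $\|u\|=s_{2j-1}$. Hence $e$ is the sum of a vector of norm
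$s_{2j-1}$ and a vector of norm $s_{2j}$. These vectors form a polygonal
path from $b$ to $c$. Adding the edges $[a,b]$ and $[c,d]$, we obtain a
path whose edge lengths strictly increase. Applying~\eqref{eq:pivot} at
each interior vertex proves~\eqref{eq:monotone}.

\smallskip
\noindent\textbf{Step 3: linearity.}
Let $\eta>0$. Since $f$ is onto and $Y\ne\{0\}$, there are $c\ne d$ with
$D(c,d)<\eta$. By~\eqref{eq:monotone}, $D(a,b)<\eta$ whenever
$\|a-b\|<\|c-d\|$. Thus $f$ is continuous.

Suppose that $\|a-b\|=\|c-d\|>0$. Replace $b$ by $a+t(b-a)$
in~\eqref{eq:monotone} and let $t\uparrow1$. This gives
$D(a,b)\le D(c,d)$, and equality follows by symmetry. By Vogt's theorem,
$\Phi=f-f(0)$ is real linear. It is surjective, and
\eqref{eq:right-angles} with $b=0$ shows that it
satisfies~\eqref{eq:preservation}. Theorem~\ref{thm:main} now gives the
required form.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:remarks}

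\begin{example}\label{ex:dimension}
All three theorems fail for $X=Y=\C$. In this space $x\perp y$ means that
$xy=0$. Hence every additive bijection of $\C$, including the
discontinuous ones, satisfies~\eqref{eq:preservation}
and~\eqref{eq:right-angles}.
\end{example}

\begin{example}\label{ex:range}
Density is needed for the last assertion of Theorem~\ref{thm:main}, and
one extra dimension is enough to show this. Let $F\in X^*$ have norm one,
give $Y=X\oplus\C$ the maximum norm, and put
\[
 \Phi(x)=\bigl(x,\re F(x)\bigr).
\]
This is a real-linear isometry. If $x\perp y$ and $\lambda\in\C$, then
\[
 \|\Phi(x)+\lambda\Phi(y)\|\ge\|x+\lambda y\|\ge\|x\|=\|\Phi(x)\|.
\]
So $\Phi$ preserves orthogonality, although it is neither linear nor
conjugate linear.
\end{example}

\begin{example}\label{ex:order}
Let $X=Y=\C^2$ with the Euclidean norm, and let
$\Phi(\xi_1,\xi_2)=(\xi_1,s\xi_2)$ with $0<s<1$. The images $u,v$ of an
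orthonormal pair satisfy
\[
 \|u\|^2+\|v\|^2=1+s^2,\qquad
 \|u\|^2\|v\|^2-|\langle u,v\rangle|^2=s^2.
\]
It follows that $|\langle u,v\rangle|\le\delta\|u\|\,\|v\|$, where
$\delta=(1-s^2)/(1+s^2)$. Thus~\eqref{eq:chmielinski} holds with this
$\delta$, and~\eqref{eq:dragomir} holds with
\[
 \varepsilon=1-\sqrt{1-\delta^2}=\frac{(1-s)^2}{1+s^2}.
\]
The best constant $c$ in $\|\Phi(x)\|\ge c\|\Phi\|\,\|x\|$ is $s$, and
$s\le\min\{1-\sqrt\varepsilon,\,1-\delta/2\}$. Hence the orders in
Theorem~\ref{thm:stability} cannot be improved, even for linear maps on a
Hilbert space. We do not claim that the constants $20$ and $15$ are
optimal.
\end{example}

\begin{remark}\label{rem:nonadditive}
Surjectivity cannot be dropped from Theorem~\ref{thm:nonadditive}.
Let $f(a)\in\ell_\infty(X)$ be the indicator function of $\{a\}$.
If $(a-b)\perp(c-b)$ and $a\ne b$, then $a\ne c$. Evaluation at $a$ is
therefore a support functional at $f(a)-f(b)$ that annihilates
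$f(c)-f(b)$. So $f$ satisfies~\eqref{eq:right-angles}, but it is nowhere
continuous.

Nor is it enough to impose~\eqref{eq:right-angles} at the single vertex
$b=0$. The nonaffine bijection $x\mapsto\|x\|x$ of $X$ preserves
orthogonality in both directions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B1979}
E.~Behrends, \emph{$M$-structure and the Banach--Stone theorem},
Lecture Notes in Math., vol.~736, Springer, Berlin, 1979.

\bibitem{B1987}
M.~V. Berry, \emph{The adiabatic phase and Pancharatnam's phase for
polarized light}, J. Modern Opt. \textbf{34} (1987), 1401--1407.

\bibitem{BT2006}
A.~Blanco and A.~Turn\v{s}ek, \emph{On maps that preserve orthogonality
in normed spaces}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006),
709--716.

\bibitem{C2005}
J.~Chmieli\'nski, \emph{On an $\varepsilon$-Birkhoff orthogonality},
J. Inequal. Pure Appl. Math. \textbf{6} (2005), Article~79.

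\bibitem{D1991}
S.~S. Dragomir, \emph{On approximation of continuous linear functionals
in normed linear spaces}, An. Univ. Timi\c{s}oara Ser. \c{S}tiin\c{t}.
Mat. \textbf{29} (1991), 51--58.

\bibitem{GS1975}
S.~Gudder and D.~Strawther, \emph{Orthogonally additive and orthogonally
increasing functions on vector spaces}, Pacific J. Math. \textbf{58}
(1975), 427--436.

\bibitem{J1947}
R.~C. James, \emph{Orthogonality and linear functionals in normed linear
spaces}, Trans. Amer. Math. Soc. \textbf{61} (1947), 265--292.

\bibitem{K1993}
A.~Koldobsky, \emph{Operators preserving orthogonality are isometries},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 835--837.

\bibitem{KS2026}
B.~Kuzma and S.~Stefanovi\'c, \emph{Additive preservers of mutual strong
Birkhoff--James orthogonality on finite-dimensional $C^*$-algebras},
arXiv:2605.08096 (2026).

\bibitem{LLP2025a}
L.~Li, S.~Liu, and A.~M. Peralta, \emph{Additive mappings preserving
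orthogonality between complex inner product spaces}, Linear Algebra Appl.
\textbf{710} (2025).

\bibitem{LLP2025b}
L.~Li, S.~Liu, and A.~M. Peralta, \emph{An algebraic characterization of
linearity for additive maps preserving orthogonality}, Ann. Funct. Anal.
\textbf{16} (2025).

\bibitem{MT2010}
B.~Moj\v{s}kerc and A.~Turn\v{s}ek, \emph{Mappings approximately
preserving orthogonality in normed spaces}, Nonlinear Anal. \textbf{73}
(2010), 3821--3831.

\bibitem{TX2026}
Y.~Tian and J.~Xu, \emph{Additive preservers of mutual strong numerical
radius orthogonality}, arXiv:2610.39080 (2026).

\bibitem{V1973}
A.~Vogt, \emph{Maps which preserve equality of distance}, Studia Math.
\textbf{45} (1973), 43--48.

\bibitem{W2019}
P.~W\'ojcik, \emph{Mappings preserving B-orthogonality}, Indag. Math.
(N.S.) \textbf{30} (2019), 197--200.

\end{thebibliography}
\end{document}
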